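\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\allowdisplaybreaks

\begin{document}

\title[Spacetime Harmonic One-Forms and Mass]{Spacetime Harmonic One-Forms and the Mass of 3-Dimensional Initial Data Sets of Arbitrary Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirsch, Kazaras, and Khuri bounded the ADM energy-momentum of 3-dimensional initial data from below by an integral built from a spacetime harmonic function. Their inequality assumes that the relative second homology vanishes. For general data it is known only on an auxiliary manifold, whose construction requires the dominant energy condition. We prove the inequality on the original manifold, with arbitrary topology, arbitrary compact boundary, any number of asymptotically flat ends, and no energy condition. The function is replaced by a closed one-form, whose periods are chosen by a fixed point argument so that none of its leaves is a sphere. An example shows that exact forms do not suffice. Further complete ends of unrestricted geometry are allowed, provided that in each of them the dominant energy condition holds and the mean curvature of the slice has a sign. The inequality is new in the Riemannian case as well.
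\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Consider an initial data set $(M,g,k)$ for the Einstein equations, consisting of a smooth connected 3-manifold, a complete Riemannian metric, and a symmetric 2-tensor. We allow $M$ to be nonorientable and to have a compact boundary. With $\K=\Tr_g k$, the constraint equations define the energy and momentum densities
\begin{equation}
\mu=\tfrac12\left(R_g+\K^2-|k|^2\right),\qquad J=\dv(k-\K g),
\end{equation}
and the dominant energy condition is the inequality $\mu\geq|J|$. Fix a compact connected smooth domain $\mathcal{C}$ containing a neighborhood of $\partial M$, such that all components of $M\setminus\mathcal{C}$ are unbounded. These finitely many components will be called ends. An end is \emph{asymptotically flat} if $\mu$ and $J$ are integrable on it, and it has coordinates $x\in\R^3$, $r=|x|>1$, in which
\begin{equation}\label{af}
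g_{ij}-\delta_{ij}=O_2(r^{-q}),\qquad k_{ij}=O_1(r^{-1-q})
\end{equation}
for some $q>\frac12$. The subscript is the number of derivatives with the corresponding decay, and we may take $q<1$. One such end $M_{end}$ is designated throughout. Its ADM energy and linear momentum \cite{Bartnik} are the following limits over coordinate spheres:
\begin{equation}
E=\lim_{r\to\infty}\frac{1}{16\pi}\int_{S_r}(\partial_jg_{ij}-\partial_ig_{jj})\frac{x^i}{r}\,dA,\qquad
P_i=\lim_{r\to\infty}\frac1{8\pi}\int_{S_r}(k_{ij}-\K g_{ij})\frac{x^j}{r}\,dA.
\end{equation}
On $\partial M$, let $\upsilon$ be the unit normal pointing out of $M$, let $H$ be the mean curvature with respect to $-\upsilon$, and let $\theta_\pm=H\pm\Tr_{\partial M}k$ be the null expansions. We fix an arbitrary partition $\partial M=\partial_+M\sqcup\partial_-M$ into unions of components, and write $\theta=\theta_\pm$ on $\partial_\pm M$.

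The positive mass theorem \cite{EHLS,SY,Witten} states that $E\geq|P|$ under the dominant energy condition. Hirsch, Kazaras, and Khuri refined it by means of \emph{spacetime harmonic functions}, the solutions of $\Delta u+\K|\nabla u|=0$.

\begin{theorem}[{\cite[Theorem 1.2 and Lemma 5.1]{HKK}}]\label{hkk}
Suppose that $M$ is orientable, $M_{end}$ is its only end, $\theta=0$ on $\partial M$, and $H_2(M,\partial M;\mathbb{Z})=0$. For each unit vector $\vec a\in\R^3$ there is a spacetime harmonic function $u$, asymptotic to $\langle\vec a,x\rangle$ and locally constant on $\partial M$, such that
\begin{equation}\label{hkkineq}
E+\langle\vec a,P\rangle\geq\frac1{16\pi}\int_M\left(\frac{\big|\nabla^2u+k|\nabla u|\big|^2}{|\nabla u|}+2(\mu-|J|)|\nabla u|\right)dV.
\end{equation}
\end{theorem}

The proof extends Stern's level set method \cite{BrayStern,Stern} and its application to the Riemannian mass by Bray, Kazaras, Khuri, and Stern \cite{BKKS}. The homology hypothesis serves to exclude spherical level sets, which enter the Gauss-Bonnet theorem with the wrong sign. To treat other data, \cite[Proposition 2.1]{HKK} builds a \emph{generalized exterior region} to which Theorem \ref{hkk} applies. That construction assumes the dominant energy condition. It uses the Jang equation, the existence theory for marginally trapped surfaces, the Poincar\'e conjecture, and a sequence of double covers, and its output need not be a subset of $M$. To our knowledge, every later form of the inequality either retains a homological hypothesis or passes to an exterior region. See \cite{HMT,Tsang} for boundary terms and corners, \cite{AHK,BHKKZ} for hyperboloidal ends and charge, and \cite{ABKK} for an application to the Penrose inequality.

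Much more is now known when the dominant energy condition holds everywhere. The inequality $E\geq|P|$ has been obtained in all dimensions \cite{HKLZ}, and for spin data with arbitrary ends \cite{BC,CLZ}; see also \cite{Tsang2}. A proof of the sharp spacetime Penrose inequality is presented in \cite{OpenAI}. These results do not give a bound of the form \eqref{hkkineq}, and they do not apply when the energy condition fails.

The aim of this paper is to remove the hypotheses of Theorem \ref{hkk}. This cannot be done with functions: in Section \ref{example} we show that one handle can make \eqref{hkkineq} fail by an arbitrarily large amount. We therefore allow $u$ to be multivalued. A $C^1$ one-form $\omega$ will be called \emph{spacetime harmonic} if
\begin{equation}\label{shf}
d\omega=0,\qquad \dv\omega+\K|\omega|=0,
\end{equation}
and we set $\bar\nabla\omega=\nabla\omega+k|\omega|$. One-forms and vector fields are identified by the metric. We say that $\omega$ is \emph{asymptotic to $\vec a$} if on $M_{end}$ we have $\omega=du$ with $u=\langle\vec a,x\rangle+O_2(r^{1-q})$. A \emph{spherical leaf} of a closed one-form is an embedded sphere or projective plane in the interior, along which the form is nowhere zero and annihilates the tangent planes. Finally, $\omega$ is \emph{admissible} if it has no spherical leaf and
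\begin{equation}\label{bc}
\omega|_{T\partial M}=0,\qquad \pm\,\omega(\upsilon)\leq0\quad\text{on }\partial_\pm M.
\end{equation}

Besides asymptotically flat ends we can accommodate \emph{signed} ends. These are ends on which $\mu\geq|J|$, and on which either $\K\geq0$ throughout or $\K\leq0$ throughout. Nothing else is assumed about their geometry or topology.

\begin{theorem}\label{main}
Let $(M,g,k)$ be a complete 3-dimensional initial data set with compact (possibly empty) boundary and a designated asymptotically flat end $M_{end}$. Suppose that each of the other ends, if there are any, is asymptotically flat or signed. Then for every unit vector $\vec a\in\R^3$ there is an admissible spacetime harmonic one-form $\omega$ on $M$, asymptotic to $\vec a$, such that
\begin{equation}\label{mainineq}
E+\langle\vec a,P\rangle\geq\frac1{16\pi}\int_M\left(\frac{|\bar\nabla\omega|^2}{|\omega|}+2\mu|\omega|+2J(\omega)\right)dV-\frac1{8\pi}\int_{\partial M}\theta|\omega|\,dA.
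\end{equation}
At each point $y$, the norm $|\omega(y)|$ is bounded by a constant that depends only on $\vec a$ and on the data in $M_{end}$ and near $y$. If $M_{end}$ is the only end, then \eqref{mainineq} holds for every admissible spacetime harmonic one-form asymptotic to $\vec a$.
\end{theorem}

Here and below, quotients by $|\omega|$ are integrated over $\{\omega\neq0\}$. If all ends are asymptotically flat, Theorem \ref{main} has no hypothesis on topology, on the boundary, or on the sign of the energy. Under the assumptions of Theorem \ref{hkk} we have $H^1(M;\R)=0$, so $\omega$ is exact and \eqref{hkkineq} is recovered. When $k=0$, an end is signed exactly when its scalar curvature is nonnegative. Thus the Riemannian inequality of \cite{BKKS} extends, in this form, to arbitrary topology and arbitrary ends. We do not know whether the sign condition on $\K$ can be dropped. It is not needed for the bare inequality $E\geq|P|$ \cite{BC,CLZ}.

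The main step is the choice of the periods of $\omega$. A spherical leaf persists when the periods are perturbed. If every choice produced one, Brouwer's theorem would give a form whose cohomology class is a negative combination of the classes of its own spherical leaves, with large weights. Such a form has a single-valued primitive that jumps upward across those leaves. This primitive still obeys the maximum principle, which bounds the weights and gives a contradiction. The periods found in this way may be rationally independent, so we also need a Gauss-Bonnet inequality that allows dense leaves. Apart from these two points, the proof of Theorem \ref{main} uses standard elliptic theory. In particular it needs neither the Jang equation nor the classification of 3-manifolds.

\begin{cor}\label{cor}
In the setting of Theorem \ref{main}, suppose that $\theta\leq0$ on $\partial M$.
\begin{enumerate}
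\item If $\mu\geq|J|$ outside a compact set $\mathcal{N}$, then
\[
E-|P|\geq-C\int_{\mathcal{N}}(|J|-\mu)_+\,dV,
\]
where $C$ depends only on the data in $M_{end}$ and near $\mathcal{N}$.
\item If $\mu\geq|J|$ everywhere, then $E\geq|P|$. Equality forces $\partial M=\emptyset$, $M_{end}$ to be the only end, $E=|P|=0$, and $(M,g,k)$ to be a slice of Minkowski space.
\end{enumerate}
\end{cor}

No smallness of the negative energy is required in (1). Versions of (2) are known \cite{CLZ,HKK,HZ}. We include it to show that the case of equality carries over to the present generality.

\section{Closed One-Forms and the Gauss-Bonnet Theorem}\label{sec2}

In this section and the next, $(\Omega,g)$ is a compact connected Riemannian 3-manifold with possibly empty boundary, and $\omega$ is a closed one-form such that
\begin{equation}\label{reg}
\omega\in W^{2,p}(\Omega)\text{ for some }p>3,\qquad \omega\text{ is smooth on }\{\omega\neq0\},\qquad \omega|_{T\partial\Omega}=0.
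\end{equation}
In particular $\omega$ is $C^1$. Its kernel defines a foliation of $\{\omega\neq0\}$, and $K$ denotes the Gauss curvature of the leaves. Integrals involving $K$ are taken over this set.

For nonsingular foliations the next result is a case of a theorem of Connes \cite{Connes}. We give a direct proof that allows zeros, by averaging over large domains in the manner of Plante \cite{Plante}.

\begin{prop}\label{gb}
If $K|\omega|$ is integrable and $\omega$ has no spherical leaf, then $\int_\Omega K|\omega|\,dV\leq0$.
\end{prop}

\begin{proof}
The periods of $\omega$ form a subgroup of $\R$ isomorphic to $\mathbb{Z}^d$ for some $d\geq0$. Let $\pi:\widehat\Omega\to\Omega$ be the cover defined by the kernel of the period homomorphism, so that the deck group is $\mathbb{Z}^d$ and $\pi^*\omega=du$. Each nontrivial deck transformation changes $u$ by a nonzero constant. Hence $\pi$ is injective on the level sets $\Sigma_t=u^{-1}(t)$. The function $u$ takes countably many values on $\partial\widehat\Omega$. Moreover, Sard's theorem holds for $W^{3,p}_{loc}$ functions of three variables when $p>3$ \cite{Figalli}. So for almost every $t$, the set $\Sigma_t$ is a smooth properly embedded surface disjoint from the boundary. By hypothesis its compact components have nonpositive Euler characteristic.

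We claim that every nonnegative $f\in C_c^\infty(\widehat\Omega)$, not necessarily zero on the boundary, satisfies
\begin{equation}\label{weighted}
\int_{\widehat\Omega}fK|\nabla u|\,dV\leq C\int_{\widehat\Omega}\left(|\nabla f|+|\nabla^2f|\right)dV
\end{equation}
with $C$ independent of $f$. Fix $t$ as above. For almost every $s>0$, the set $\Sigma_{t,s}=\Sigma_t\cap\{f\geq s\}$ is a compact surface with smooth boundary $\Gamma_{t,s}=\Sigma_t\cap\{f=s\}$, along which $W=du\wedge df$ does not vanish. A component with boundary has Euler characteristic at most $1$. Thus $\chi(\Sigma_{t,s})$ is at most the number of curves in $\Gamma_{t,s}$.

Let $\kappa$ denote the curvature vector of a curve in the 3-manifold. Embedding $\Omega$ in a Euclidean space and applying Fenchel's theorem, we find $c_0>0$ such that $\int(1+|\kappa|)\geq c_0$ for all closed immersed curves in $\Omega$. By projection the same holds in $\widehat\Omega$. The Gauss-Bonnet theorem now gives
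\begin{equation}
\int_{\Sigma_{t,s}}K\,dA\leq2\pi\chi(\Sigma_{t,s})+\int_{\Gamma_{t,s}}|\kappa|\leq C\int_{\Gamma_{t,s}}(1+|\kappa|).
\end{equation}
Locally the unit tangent of $\Gamma_{t,s}$ is $\pm*W/|W|$, so $|\kappa|\leq|\nabla W|/|W|$. Also $|W|$ is the Jacobian of the map $(u,f)$ to $\R^2$. Two applications of the coarea formula yield
\begin{equation}
\int_{\widehat\Omega}fK|\nabla u|\,dV=\int_\R\int_0^\infty\int_{\Sigma_{t,s}}K\,dA\,ds\,dt\leq C\int_{\widehat\Omega}\left(|W|+|\nabla W|\right)dV.
\end{equation}
Since $\omega$ and $\nabla\omega$ are bounded, this proves \eqref{weighted}.

If $d=0$, take $f=1$. Otherwise choose a nonnegative $\phi\in C^\infty_c(\widehat\Omega)$ with $\sum_{\gamma\in\mathbb{Z}^d}\phi\circ\gamma=1$, and let $f_n$ be the same sum taken over $\gamma\in\{1,\dots,n\}^d$. For $f=f_n$ the left side of \eqref{weighted} equals $n^d\int_\Omega K|\omega|\,dV$. The derivatives of $f_n$ are bounded independently of $n$, and they vanish on all but $O(n^{d-1})$ translates of a fundamental domain. So the right side is $O(n^{d-1})$. Divide by $n^d$ and let $n\to\infty$.
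\end{proof}

\section{The Integral Formula}\label{sec3}

Now let $k$ be a smooth symmetric 2-tensor on $\Omega$, and abbreviate
\begin{equation}
N=|\omega|,\qquad \nu=\omega/N,\qquad A=\bar\nabla\omega,\qquad T=\Tr_gA=\dv\omega+\K N.
\end{equation}
The formulas of this section are versions of those in \cite{Stern}, \cite[Proposition 3.2]{HKK}, and \cite[Section 4]{BHKKZ}. We include the proofs because we need forms that are not exact, and that solve \eqref{shf} on only part of $\Omega$. For a symmetric tensor $B$, write $B^\top$ for its restriction to $\nu^\perp$ and $B_{\nu\top}$ for the restriction of $B(\nu,\cdot)$ to $\nu^\perp$.

\begin{lemma}\label{pointwise}
On $\{\omega\neq0\}$ the vector field $Y=A(\nu,\cdot)-T\nu$ satisfies
\begin{equation}\label{divY}
\dv Y=\frac{|A|^2-T^2}{2N}+\mu N+J(\omega)-KN.
\end{equation}
\end{lemma}

\begin{proof}
The tensor $B=\nabla\omega$ is symmetric, and $\nabla N=B(\nu,\cdot)$. The leaves have second fundamental form $B^\top/N$ and mean curvature $\dv\nu=\tau/N$, where $\tau=\Tr B^\top$. Bochner's formula and the Gauss equation read
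\begin{align}
N\Delta N&=|B|^2-|\nabla N|^2+\omega(\nabla\dv\omega)+N^2\Ric(\nu,\nu),\\
2N^2\Ric(\nu,\nu)&=(R_g-2K)N^2+\tau^2-|B^\top|^2.\label{gauss}
\end{align}
Using $|B|^2-|\nabla N|^2=|B^\top|^2+|B_{\nu\top}|^2$ and $\dv\omega=\tau+B_{\nu\nu}$, we obtain
\begin{align*}
N\dv\big(\nabla N-(\dv\omega)\nu\big)
&=\tfrac12|B^\top|^2+|B_{\nu\top}|^2-\tfrac12\tau^2-\tau B_{\nu\nu}+\left(\tfrac12R_g-K\right)N^2\\
&=\tfrac12\left(|B|^2-(\dv\omega)^2\right)+\left(\tfrac12R_g-K\right)N^2.
\end{align*}
Now $Y=\nabla N-(\dv\omega)\nu+(k-\K g)(\omega,\cdot)$, and the last term has divergence $J(\omega)+\langle k,B\rangle-\K\dv\omega$. Substituting $A=B+Nk$ gives \eqref{divY}.
\end{proof}

\begin{prop}\label{integral}
Suppose that $T=0$ in a neighborhood of the zero set of $\omega$. Then $|A|^2/N$ and $KN$ are integrable, and
\begin{equation}
\int_\Omega\left(\frac{|A|^2-T^2}{2N}+\mu N+J(\omega)-KN\right)dV=\int_{\partial\Omega}\big(HN-(\Tr_{\partial\Omega}k)\,\omega(\upsilon)\big)\,dA.
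\end{equation}
\end{prop}

\begin{proof}
The quantities $A$, $N$, $Y$ are bounded, so \eqref{gauss} gives
\begin{equation}\label{Kbound}
-KN=\frac{|A^\top|^2-(\Tr A^\top)^2}{2N}+O(1).
\end{equation}
Where $T=0$ we have $A_{\nu\nu}^2=(\Tr A^\top)^2\leq2|A^\top|^2$, and therefore
\begin{equation}\label{coercive}
\dv Y=\frac{|A^\top|^2+|A_{\nu\top}|^2}{N}+O(1)\geq\frac{|A|^2}{3N}-C.
\end{equation}
Elsewhere $N$ is bounded below. After enlarging $C$, the lower bound in \eqref{coercive} thus holds on all of $\{\omega\neq0\}$.

Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. The divergence theorem gives
\begin{equation}\label{cutoff}
\int_\Omega\zeta(N/\varepsilon)\dv Y\,dV+\frac1\varepsilon\int_\Omega\zeta'(N/\varepsilon)\langle\nabla N,Y\rangle\,dV=\int_{\partial\Omega}\zeta(N/\varepsilon)\langle Y,\upsilon\rangle\,dA.
\end{equation}
For small $\varepsilon$ we have $T=0$ on $\{N\leq2\varepsilon\}$, and there $\langle\nabla N,Y\rangle=|Y|^2-Nk(\nu,Y)$. The second term in \eqref{cutoff} is therefore bounded below independently of $\varepsilon$. By \eqref{coercive} and monotone convergence, $|A|^2/N$ is integrable. By \eqref{Kbound}, so are $KN$ and $\dv Y$. The second term in \eqref{cutoff} is at most $C\int_{\{\varepsilon<N<2\varepsilon\}}(|A|^2/N+1)\,dV$ in absolute value, and so tends to zero. Dominated convergence applies to the other two terms.

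At a boundary point with $N>0$ we have $\nu=\pm\upsilon$, and hence
\[
\langle Y,\upsilon\rangle=\mp\Tr_{\partial\Omega}A=\mp\left(\mp HN+N\Tr_{\partial\Omega}k\right)=HN-(\Tr_{\partial\Omega}k)\,\omega(\upsilon).\qedhere
\]
\end{proof}

\section{Existence and Uniqueness of Spacetime Harmonic One-Forms}\label{sec4}

In this section and the next, $M_{end}$ is the only end of $M$. We write $M_\rho$ for the compact region bounded by $\partial M$ and $S_\rho$, and extend $r$ to a smooth positive function on $M$.

We first record the regularity of a spacetime harmonic one-form that annihilates $T\partial M$. A local primitive $u$ is locally constant on $\partial M$, and $\Delta u=-\K|\nabla u|$ is Lipschitz. Hence $u\in W^{3,p}_{loc}$ up to the boundary for all $p<\infty$, and $u$ is smooth wherever $\nabla u\neq0$. So the form has the regularity required in \eqref{reg}.

Fix a unit vector $\vec a$. By \cite[(4.1), (4.2)]{HKK}, applied in the end and followed by a cutoff, there is a smooth function $v$ supported in $\{r\geq2\}\subset M_{end}$ with
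\begin{equation}\label{v}
\Delta v=-\K\quad\text{for }r\geq3,\qquad v=\langle\vec a,x\rangle+O_2(r^{1-q}).
\end{equation}
It depends only on $\vec a$ and the data in $M_{end}$. The compactly supported de Rham cohomology of the interior, $H^1_c(\mathring M)\cong H^1(M_2,\partial M_2;\R)$, is finite dimensional. Choose a vector space $\mathcal{H}$ of smooth closed one-forms, compactly supported in the interior of $M_2$, that contains exactly one representative of each class. We identify $\mathcal{H}$ with $H^1_c(\mathring M)$. Its elements will prescribe both the periods of $\omega$ and the boundary values of its primitives.

Fix $p>3$ and $0<\beta<2q-1$. In the notation of \cite{Bartnik} for weighted Sobolev spaces, set
\begin{equation}
\mathcal{X}=\{w\in W^{2,p}_{-\beta}(M): w|_{\partial M}=0\},\qquad \mathcal{Y}=L^p_{-2-\beta}(M).
\end{equation}
We use three standard facts; see \cite[Sections 1 and 2]{Bartnik}, whose arguments are unaffected by a compact Dirichlet boundary. The Laplacian $\Delta:\mathcal{X}\to\mathcal{Y}$ is an isomorphism, as $0<\beta<1$. Functions in $\mathcal{X}$ are $C^1$, with $|w|+r|\nabla w|\leq C\|w\|_{\mathcal{X}}r^{-\beta}$. The map $w\mapsto\K\,dw$ is compact from $\mathcal{X}$ to $L^p_{-2-\beta}$, as $\K=O(r^{-1-q})$.

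As in \cite{HKK}, the nonlinearity will be treated as a drift term. For covectors $\xi$ and $\xi'$,
\begin{equation}\label{drift}
\K(|\xi|-|\xi'|)=\langle b,\xi-\xi'\rangle,\qquad b=\K\frac{\xi+\xi'}{|\xi|+|\xi'|},\qquad |b|\leq|\K|,
\end{equation}
with $b=0$ if $\xi=\xi'=0$.

\begin{lemma}\label{linear}
There is a constant $C$ such that $\|w\|_{\mathcal{X}}\leq C\|\Delta w+\langle b,\nabla w\rangle\|_{\mathcal{Y}}$ for all $w\in\mathcal{X}$ and all measurable vector fields $b$ with $|b|\leq|\K|$.
\end{lemma}

\begin{proof}
Otherwise there are $w_n$ and $b_n$ with $\|w_n\|_{\mathcal{X}}=1$ and $\Delta w_n+\langle b_n,\nabla w_n\rangle\to0$. Along a subsequence, $w_n\to w$ weakly in $\mathcal{X}$ and $b_n\to b$ weak-$*$ in $L^\infty$. By compactness $\langle b_n,\nabla(w_n-w)\rangle\to0$ in $\mathcal{Y}$, so $\Delta w+\langle b,\nabla w\rangle=0$. Since $w$ vanishes on $\partial M$ and at infinity, the strong maximum principle \cite[Theorem 9.6]{GT} gives $w=0$. Then $\Delta w_n\to0$ in $\mathcal{Y}$, which contradicts $\|w_n\|_{\mathcal{X}}=1$.
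\end{proof}

\begin{theorem}\label{existence}
For each $\eta\in\mathcal{H}$ there is a unique $w_\eta\in\mathcal{X}$ such that
\[
\omega_\eta=dv+\eta+dw_\eta
\]
is spacetime harmonic. The map $\eta\mapsto w_\eta$ is Lipschitz from $\mathcal{H}$ to $\mathcal{X}$. The form $\omega_\eta$ annihilates $T\partial M$ and is asymptotic to $\vec a$.
\end{theorem}

\begin{proof}
Put $\xi=dv+\eta$ and $F=\dv\xi+\K|\xi|$. For $r\geq3$ we have $F=\K(|\nabla v|-1)=O(r^{-1-2q})$, so $F\in\mathcal{Y}$. We seek a fixed point of
\begin{equation}
\mathcal{F}(w)=-\Delta^{-1}\big(F+\K(|\xi+dw|-|\xi|)\big),
\end{equation}
which is a continuous compact self-map of $\mathcal{X}$. If $w=\sigma\mathcal{F}(w)$ with $\sigma\in[0,1]$, then \eqref{drift} and Lemma \ref{linear} give $\|w\|_{\mathcal{X}}\leq C\|F\|_{\mathcal{Y}}$. The Leray-Schauder theorem \cite[Theorem 11.3]{GT} provides a fixed point, and it is $C^2$ by Schauder theory. Solutions $w$, $w'$ for $\eta$, $\eta'$ satisfy
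\[
\Delta(w-w')+\langle b,\nabla(w-w')\rangle=-\dv(\eta-\eta')-\langle b,\eta-\eta'\rangle
\]
with $|b|\leq|\K|$. Lemma \ref{linear} then gives uniqueness and Lipschitz dependence.

For the asymptotics we need only that $w$ is bounded. In the end it solves $\Delta w+\langle b,\nabla w\rangle=-F$, so scaled $W^{2,p}$ estimates on dyadic annuli bound $\nabla u$ in scaled H\"older norms, where $u=v+w$. The function $u-\langle\vec a,x\rangle$ is $O(r^{1-q})$. Its Laplacian $-\K|\nabla u|-\Delta\langle\vec a,x\rangle$ is $O(r^{-1-q})$ in scaled H\"older norms. Schauder estimates give $u=\langle\vec a,x\rangle+O_2(r^{1-q})$.
\end{proof}

\section{Controlling the Leaf Topology}\label{sec5}

We now show that $\omega_\eta$ is admissible for some $\eta$.

\subsection{Preliminary lemmas}

The first lemma keeps closed leaves away from infinity. Euclidean norms are marked with a subscript $\delta$.

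\begin{lemma}\label{escape}
Let $u$ be smooth on $\{|x|\geq R/2\}\subset\R^3$, with $|du-\vec a|_\delta\leq\frac1{10}$. Then each point $y$ with $|y|\geq R$ is the start of a curve that lies in a level set of $u$ and tends to infinity.
\end{lemma}

\begin{proof}
Choose a unit vector $e\perp\vec a$ with $\langle y,e\rangle\geq0$. Let $c(s)=y+se+z(s)\vec a$, where $z(0)=0$ and $z'=-\partial_eu/\partial_{\vec a}u$ at $c(s)$. Then $u$ is constant along $c$, and $|z'|\leq\frac19$. So $|c(s)|\geq\sqrt{R^2+s^2}-s/9\geq R/\sqrt2+s/2$, and $c$ exists for all $s\geq0$.
\end{proof}

Following Calabi \cite{Calabi}, we call a $C^1$ arc $\gamma$ in the interior \emph{positive} if $\omega(\gamma')>0$ along it. Bounds for integrals over positive arcs give pointwise bounds.

\begin{lemma}\label{gradient}
Let $B$ be the unit ball in $\R^3$, or its intersection with $\{x^3\geq0\}$. Suppose that $C_0^{-1}\delta\leq g\leq C_0\delta$ and $|\partial g|+|\K|\leq C_0$ on $B$. Let $u\in C^2(B)$ be spacetime harmonic, and constant on $\{x^3=0\}$ in the second case. If $\int_\gamma du\leq L$ for every positive arc $\gamma$, then $|\nabla u|\leq CL$ on $B\cap\{|x|\leq\frac12\}$, where $C$ depends only on $C_0$.
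\end{lemma}

\begin{proof}
Let $y$ maximize $(\frac34-|x|)|du|_\delta$ over $B\cap\{|x|\leq\frac34\}$; we may assume that the maximum is positive. Put $\varrho=\frac12(\frac34-|y|)$ and $G=|du(y)|_\delta$. On $B\cap B_\varrho(y)$ we have $|du|_\delta\leq2G$, and so $|\Delta u|\leq CG$ and $\operatorname{osc}u\leq4G\varrho$. By the scaled interior and boundary $W^{2,p}$ estimates, there is $\epsilon=\epsilon(C_0)\in(0,1)$ such that $|du-du(y)|_\delta\leq G/2$ on $B\cap B_{\epsilon\varrho}(y)$. The interior of this set contains a segment of length $\epsilon\varrho/2$ in the direction of $du(y)$. The segment is positive, and hence $L\geq\epsilon\varrho G/4$. For $|x|\leq\frac12$ we conclude that $|du|_\delta\leq8\varrho G\leq32L/\epsilon$.
\end{proof}

\begin{lemma}\label{persist}
Let $\Sigma$ be a spherical leaf of a closed $C^1$ one-form $\omega$. Every closed $C^1$ one-form that is sufficiently $C^0$-close to $\omega$ near $\Sigma$ has a spherical leaf isotopic to $\Sigma$, with the same coorientation.
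\end{lemma}

\begin{proof}
Take a tubular neighborhood $\Sigma\times[-1,1]$ on which $\omega(\partial_s)>0$. Since $H^1(\Sigma;\R)=0$, both forms are exact there. Their primitives, normalized to vanish at a point of $\Sigma$, are $C^1$-close. The zero set of the second primitive is therefore a graph over $\Sigma$.
\end{proof}

\subsection{Obstructions and balanced classes}

An \emph{obstruction} for $\omega_\eta$ is either a spherical leaf, or a component of $\partial_\pm M$ containing a point where $\pm\omega_\eta(\upsilon)>0$. Thus $\omega_\eta$ is admissible precisely when it has no obstruction. Distinct obstructions are disjoint.

To each obstruction $o$ we attach a compactly supported function $j_o$ on $M$. Let $\zeta:\R\to[0,1]$ be smooth, equal to $0$ for $s\leq-\frac12$ and to $1$ for $s\geq\frac12$.
\begin{itemize}
\item If $o$ is a spherical leaf, take an interior tubular neighborhood $o\times[-1,1]$ with $\omega_\eta(\partial_s)>0$. Set $j_o=\mathbf{1}_{\{s>0\}}-\zeta(s)$ there, and $j_o=0$ elsewhere.
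\item If $o\subset\partial_\pm M$, let $j_o$ be smooth, equal to $\mp1$ near $o$, and supported in a collar of $o$.
\end{itemize}
In either case $-dj_o$, computed away from $o$, extends to a smooth closed form with compact support in $\mathring M$. Its class $[o]\in\mathcal{H}$ is the Poincar\'e dual of the cooriented surface $o$. By Theorem \ref{existence} and Lemma \ref{persist}, obstructions are stable:
\begin{equation}\label{open}
\text{for each }\sigma\in\mathcal{H},\text{ the set }\{\eta:\omega_\eta\text{ has an obstruction of class }\sigma\}\text{ is open.}
\end{equation}
We call $\eta$ \emph{balanced} if
\begin{equation}\label{balanced}
\eta=-\sum_i\lambda_i[o_i]
\end{equation}
for finitely many distinct obstructions $o_i$ of $\omega_\eta$ and weights $\lambda_i>0$. The empty sum is allowed, so $0$ is balanced.

\begin{prop}\label{apriori}
There are constants $r_1$ and $C_*$, depending only on $\vec a$ and the data in $M_{end}$, such that the following hold whenever \eqref{balanced} does.
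\begin{enumerate}
\item $\lambda_i\leq C_*$ for all $i$.
\item $|w_\eta|+r|\nabla w_\eta|\leq C_*r^{-\beta}$ for $r\geq2r_1$.
\item At each $y\in M_{2r_1}$ we have $|\omega_\eta(y)|\leq CC_*$, where $C$ depends only on the constant $C_0$ of Lemma \ref{gradient} for a chart about $y$ contained in $M_{4r_1}$.
\end{enumerate}
Moreover, the balanced classes form a bounded subset of $\mathcal{H}$.
\end{prop}

\begin{proof}
Write $\omega=\omega_\eta$ and $w=w_\eta$. Until the last paragraph, all constants depend only on $\vec a$ and the end.

We begin with estimates at infinity. Since $0<\beta<1$, we may fix $r_1\geq4$ and $c>0$ so that for $r\geq r_1$,
\begin{equation}
|dv-\vec a|_\delta\leq\tfrac1{20},\qquad \Delta r^{-\beta}+|\K||\nabla r^{-\beta}|\leq-cr^{-2-\beta}.
\end{equation}
In this region $Lw=-F$, where $L=\Delta+\langle b,\nabla\,\cdot\,\rangle$ with $|b|\leq|\K|$, and $|F|\leq Cr^{-2-\beta}$. Let
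\[
Q=1+\max_{S_{r_1}}|\omega|,\qquad \psi=C_1Qr^{-\beta}.
\]
For $C_1$ large we have $L(\pm w-\psi)>0$ on $\{r\geq r_1\}$ and $\partial_r(\pm w-\psi)>0$ on $S_{r_1}$. The functions $\pm w-\psi$ tend to zero at infinity and cannot attain a positive maximum, so $|w|\leq\psi$. Scaled interior estimates then give
\begin{equation}\label{decay}
|w|+r|\nabla w|\leq CQr^{-\beta}\qquad\text{for }r\geq2r_1.
\end{equation}
Set $R=C_2Q^{1/(1+\beta)}$, with $C_2\geq4r_1$ so large that $|\omega-\vec a|_\delta\leq\frac1{10}$ for $r\geq R/2$. By Lemma \ref{escape}, no spherical leaf meets $\{r\geq R\}$. In addition,
\begin{equation}\label{Lambda}
\Lambda:=\max_{S_R}|v+w|\leq CR+CQR^{-\beta}\leq CQ^{1/(1+\beta)}.
\end{equation}

Next we construct a primitive of $\omega$ with jumps. By \eqref{balanced} there is $\varphi\in C_c^\infty(\mathring M)$ with $\eta-\sum_i\lambda_i\,dj_{o_i}=d\varphi$. Define
\begin{equation}
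U=v+w+\varphi+\sum_i\lambda_ij_{o_i}.
\end{equation}
This single-valued function has the following properties.
\begin{itemize}
\item Away from the $o_i$ we have $dU=\omega$.
\item Across a spherical leaf $o_i$, crossed in the direction of $\omega$, it increases by $\lambda_i$.
\item It equals $\mp\lambda_i$ on an obstruction $o_i\subset\partial_\pm M$, and $0$ on the rest of $\partial M$.
\item It equals $v+w$ on $\{r\geq R\}$, since the two functions have the same differential on this connected set and agree near infinity.
\end{itemize}

We claim that
\begin{equation}\label{max}
|U|\leq\Lambda\qquad\text{on }M_R.
\end{equation}
Cut $M_R$ open along the spherical leaves $o_i$. The result is a compact manifold, each component of which has nonempty boundary, and on it $U$ is a $C^2$ spacetime harmonic function. By the maximum principle, $\max U$ is attained on the boundary. Suppose that $\max U>\Lambda$. Then it is not attained on $S_R$, nor on a component of $\partial M$ where $U\leq0$. It is not attained on an obstruction $o_i\subset\partial_-M$, because $U$ is constant there and increases in the inward direction at a point where $\omega(\upsilon)<0$. On the side of a spherical leaf into which $\omega$ points, $U$ again increases in the inward direction. On the other side, $U$ is smaller by $\lambda_i$ than on the first. This exhausts the boundary, so $\max U\leq\Lambda$. The same argument with all signs reversed bounds $\min U$, and \eqref{max} follows.

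An immediate consequence is $\lambda_i\leq2\Lambda$. Furthermore, a positive arc crosses each leaf in the direction of $\omega$, so all the jumps of $U$ along it are upward. Hence
\begin{equation}\label{arcs}
\int_\gamma\omega\leq2\Lambda\qquad\text{for every positive arc }\gamma\subset M_R.
\end{equation}
Apply Lemma \ref{gradient} to local primitives of $\omega$ near $S_{r_1}$. Together with \eqref{Lambda}, it gives
\[
Q\leq1+C\Lambda\leq CQ^{1/(1+\beta)}.
\]
Therefore $Q\leq C$ and $\Lambda\leq C$. This proves (1), and (2) follows from \eqref{decay}. Statement (3) follows from \eqref{arcs} and Lemma \ref{gradient}.

Finally, the class $\eta\in H^1(M_{2r_1},\partial M_{2r_1};\R)$ is determined by the integrals of $\eta=\omega-d(v+w)$ over finitely many fixed curves, each closed or with endpoints on $\partial M\cup S_{2r_1}$. These integrals are bounded by (2) and (3), since $v+w=0$ on $\partial M$.
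\end{proof}

\subsection{The choice of periods}

The use of a partition of unity in the next proof is modeled on Browder's fixed point theorem for set-valued maps \cite{Browder}.

\begin{theorem}\label{selection}
There exists $\eta\in\mathcal{H}$ such that $\omega_\eta$ is admissible and satisfies the estimates (2) and (3) of Proposition \ref{apriori}.
\end{theorem}

\begin{proof}
Let $\mathcal{B}$ be the closure of the set of balanced classes. It is compact, and by Theorem \ref{existence} the estimates (2) and (3) hold for all $\eta\in\mathcal{B}$. Suppose that $\omega_\eta$ has an obstruction for every $\eta\in\mathcal{B}$. By \eqref{open}, there are classes $\sigma_1,\dots,\sigma_m$ and open sets $\mathcal{U}_1,\dots,\mathcal{U}_m$ covering $\mathcal{B}$, such that $\omega_\eta$ has an obstruction of class $\sigma_i$ whenever $\eta\in\mathcal{U}_i$. Choose continuous functions $\phi_i\geq0$ on $\mathcal{H}$, compactly supported in $\mathcal{U}_i$, with $\sum_i\phi_i=1$ on $\mathcal{B}$. Fix $t>mC_*$. The map
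\[
\mathcal{H}\to\mathcal{H},\qquad \eta\mapsto-t\sum_{i=1}^m\phi_i(\eta)\sigma_i
\]
is continuous and bounded, so it has a fixed point $\eta$ by Brouwer's theorem. For each $i$ with $\phi_i(\eta)>0$, select an obstruction of $\omega_\eta$ of class $\sigma_i$ and give it the weight $t\phi_i(\eta)$. If the same obstruction is selected more than once, add its weights. This shows that $\eta$ is balanced. Then $\eta\in\mathcal{B}$, so some $\phi_i(\eta)$ is at least $1/m$, and some weight is at least $t/m>C_*$. This contradicts Proposition \ref{apriori}(1).
\end{proof}

\section{Proof of the Mass Lower Bound}\label{sec6}

\subsection{The case of one end}\label{oneend}

Suppose that $M_{end}$ is the only end, and let $\omega$ be any admissible spacetime harmonic one-form asymptotic to $\vec a$. We will prove \eqref{mainineq}. In view of Theorem \ref{selection}, this establishes Theorem \ref{main} in the one-ended case. The method is to close up the end to a torus, in the spirit of \cite{Lohkamp}, and to read off the mass from the interpolation region, as in \cite{BHKKZ}. No energy condition has to be preserved in the process.

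Rotate the coordinates so that $\vec a=(1,0,0)$, and write $\omega=du$ in the end. Let $\zeta_R=\zeta(r/R)$, where $\zeta:\R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $R$, modify the data in the end by setting
\begin{equation}
g'=\delta+\zeta_R(g-\delta),\qquad k'=\zeta_Rk,\qquad \omega'=d\big(x^1+\zeta_R(u-x^1)\big).
\end{equation}
Remove the exterior of the cube $[-3R,3R]^3$ and identify opposite faces by translation. This gives compact data $(\Omega,g',k')$ with $\partial\Omega=\partial M$, carrying a closed form $\omega'$ that satisfies \eqref{reg}. Since $\omega'=dx^1+O(R^{-q})$ for $r\geq R/2$, the zeros of $\omega'$ lie in $M_{R/2}$. In particular $T'=0$ near them.

The form $\omega'$ has no spherical leaf. Indeed, one contained in $M_R$ would be a spherical leaf of $\omega$. By Lemma \ref{escape}, any other closed leaf enters the flat region $\{r>2R\}$. It then contains a slice $\{x^1=t,\ r>2R\}$ of that region, which is a torus with at most one disc removed. Such a leaf is neither a sphere nor a projective plane.

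By \eqref{bc}, the boundary integrand in Proposition \ref{integral} is $\theta|\omega|$. Propositions \ref{gb} and \ref{integral} therefore give
\begin{equation}\label{closed}
\int_\Omega\left(\frac{|A'|^2-T'^2}{2N'}+\mu'N'+J'(\omega')\right)dV'\leq\int_{\partial M}\theta|\omega|\,dA.
\end{equation}
The integrand on the left vanishes for $r\geq2R$. On the annulus $R\leq r\leq2R$ we have $|A'|+|T'|=O(R^{-1-q})$ and $\omega'=dx^1+O(R^{-q})$. Expanding $\mu'$ and $J'$ to first order, we see that there the integrand times $dV'$ equals
\[
\left(\tfrac12\partial_i(\partial_jg'_{ij}-\partial_ig'_{jj})+\partial_j(k'_{1j}-k'_{ll}\delta_{1j})+O(R^{-2-2q})\right)dx.
\]
Apply the Euclidean divergence theorem. The sphere $S_{2R}$ contributes nothing, and $q>\frac12$, so the integral over the annulus is $-8\pi(E+P_1)+o(1)$. Thus \eqref{closed} becomes
\begin{equation}
\int_{M_R}\left(\frac{|\bar\nabla\omega|^2}{2|\omega|}+\mu|\omega|+J(\omega)\right)dV-\int_{\partial M}\theta|\omega|\,dA\leq8\pi(E+P_1)+o(1).
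\end{equation}
Since $\omega$ is bounded and $\mu,J\in L^1$, letting $R\to\infty$ gives \eqref{mainineq}.

\subsection{Additional ends}

In general we exhaust $M$ by one-ended data sets $(M^j,g,k_j)$ whose new boundary components are trapped. In each asymptotically flat end other than $M_{end}$, cut along the coordinate sphere of radius $j$ and assign it to $\partial_+M^j$. For large $j$ it satisfies $\theta_+=-2/j+O(j^{-1-q})<0$.

In the signed ends we add a multiple of $g$ to $k$. Potentials of this kind were used for arbitrary ends in \cite{LUY}, and together with spacetime harmonic functions in \cite{HKKZ}. By completeness there is a smooth proper function $\rho:M\to[0,\infty)$ that vanishes near $\mathcal{C}$ and has $|\nabla\rho|\leq1$. Choose regular values $D_j\to\infty$ of $\rho$, and a smooth $\zeta:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. On the part of a signed end where $\rho<D_j$, set
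\begin{equation}
h_j=\pm\frac{\zeta(\rho)}{D_j-\rho},
\end{equation}
with the sign chosen so that $h_j\K\geq0$. Set $h_j=0$ outside the signed ends, and let $k_j=k+h_jg$. Then $k_j\to k$ smoothly on compact sets, and the densities of $(g,k_j)$ are
\begin{equation}
\mu_j=\mu+2h_j\K+3h_j^2,\qquad J_j=J-2\,dh_j.
\end{equation}
Let $M''$ be the part of the signed ends where $\rho\geq2$. There $|dh_j|\leq h_j^2$, and hence
\begin{equation}\label{shield}
\mu_j\geq|J_j|\qquad\text{on }M''\cap\{\rho<D_j\}.
\end{equation}
Cut each signed end along $\{\rho=D_j-\varepsilon_j\}$. For fixed $j$, the mean curvature of this surface stays bounded as $\varepsilon_j\to0$, while $|h_j|=1/\varepsilon_j$ on it. So for small $\varepsilon_j\in(0,1)$, the expansions computed with $k_j$ satisfy $\theta_-<0$ where $h_j>0$ and $\theta_+<0$ where $h_j<0$. Assign these components to $\partial_-M^j$ and $\partial_+M^j$ respectively. Here $M^j$ is the component of the truncated manifold that contains $\mathcal{C}$. Every compact subset of $M$ lies in $M^j$ for large $j$.

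Let $\omega_j$ be the form given by Theorem \ref{selection} for $(M^j,g,k_j)$, using the same function $v$ for all $j$. The new boundary terms have the favorable sign, so Section \ref{oneend} yields
\begin{equation}\label{approx}
8\pi(E+\langle\vec a,P\rangle)\geq\int_{M^j}\left(\frac{\big|\nabla\omega_j+k_j|\omega_j|\big|^2}{2|\omega_j|}+\mu_j|\omega_j|+J_j(\omega_j)\right)dV-\int_{\partial M}\theta|\omega_j|\,dA.
\end{equation}
The constants $r_1$ and $C_*$ do not depend on $j$. Hence the $\omega_j$ are uniformly bounded on each compact set. They are also uniformly bounded on the asymptotically flat ends, up to the cutting spheres, because these regions are covered by charts as in Lemma \ref{gradient} with a common constant $C_0$.

By $W^{2,p}$ and Schauder estimates for local primitives, a subsequence converges in $C^1_{loc}(M)$ to a spacetime harmonic one-form $\omega$ for $(g,k)$. The limit satisfies \eqref{bc} and the pointwise bound stated in Theorem \ref{main}. It has no spherical leaf by Lemma \ref{persist}. Far out in $M_{end}$ it equals $d(v+w)$ with $w=O(r^{-\beta})$. It is therefore asymptotic to $\vec a$, by the last paragraph of the proof of Theorem \ref{existence}.

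It remains to pass to the limit in \eqref{approx}. The boundary term converges. Fatou's lemma applies to the first term of the integrand on $\{\omega\neq0\}$. By \eqref{shield}, it also applies to $\mu_j|\omega_j|+J_j(\omega_j)$ on $M''$. The set $M\setminus M''$ lies in the union of a compact set and the asymptotically flat ends, and there dominated convergence applies to these terms. This gives \eqref{mainineq} and completes the proof of Theorem \ref{main}.\qed

\subsection{Failure of the inequality for exact forms}\label{example}

Let $L$ be large. Remove from $\R^3$ the unit balls centered at $(\pm L,0,0)$. To each boundary sphere attach a fixed collar, whose metric interpolates between the Euclidean metric and the unit round cylinder. Join the two collars by the round cylinder $S^2\times[0,L^2]$. With $k=0$ this gives one-ended data without boundary, and $E=|P|=0$. Let $u$ be the harmonic function asymptotic to $x^1$, which is unique up to a constant. We will show that the right side of \eqref{hkkineq} is at least $L-C$, where $C$ denotes constants independent of $L$.

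Choose a Lipschitz function $v$ that equals $x^1$ outside the concentric balls of radius $2$, equals $\pm L$ on the collars, is affine along the cylinder, and has $|\nabla v|\leq C$. Choose a divergence-free field $Z$ with $|Z|\leq C$ that equals $\partial_1$ outside those balls and vanishes on the collars and the cylinder. It can be obtained by cutting off a vector potential for $\partial_1$. Since $|\nabla v|=2/L$ on the cylinder, we have $\|\nabla v-Z\|_{L^2}\leq C$.

Normalize $u$ so that $w=u-v$ decays. The field $\nabla u-Z$ is divergence-free and equals $\nabla w$ near infinity, so it is $L^2$-orthogonal to $\nabla w$. Hence $\|\nabla w\|_{L^2}\leq\|\nabla v-Z\|_{L^2}\leq C$. The Sobolev inequality on the flat part, and the Poincar\'e and trace inequalities near the collars, then bound the averages of $w$ over the two ends of the cylinder by $C$. So the averages of $u$ over these spheres differ by at least $2L-C$. The scalar curvature is $2$ on the cylinder, bounded on the collars, and zero elsewhere. Consequently
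\[
\frac1{16\pi}\int_MR_g|\nabla u|\,dV\geq\frac{2\cdot4\pi(2L-C)-C}{16\pi}\geq L-C.
\]
Thus \eqref{hkkineq} fails on $M$ for large $L$, and the form given by Theorem \ref{main} has a nonzero period around the handle.

\section{The Case of Equality}\label{sec7}

We conclude by proving Corollary \ref{cor}. Choose the unit vector $\vec a$ so that $\langle\vec a,P\rangle=-|P|$, and let $\omega$ be given by Theorem \ref{main}. Part (1) and the inequality in part (2) follow from \eqref{mainineq}, the estimate $J(\omega)\geq-|J||\omega|$, and the pointwise bound on $|\omega|$. The next result reduces the equality statement to a known case.

\begin{prop}\label{rigid}
Under the hypotheses of Corollary \ref{cor}(2), if $E=|P|$ then $\partial M=\emptyset$ and $M_{end}$ is the only end.
\end{prop}

\begin{proof}
By \eqref{mainineq}, on $\{\omega\neq0\}$ we have $\bar\nabla\omega=0$ and $\mu|\omega|+J(\omega)=0$. The first equation gives $|\nabla\log|\omega||\leq|k|$, so $|\omega|$ cannot tend to zero along a path of finite length. Hence $\omega$ has no zeros. It defines a foliation of $M$ with complete leaves, and each component of $\partial M$ is a leaf. Since $Y=0$, Lemma \ref{pointwise} shows that the leaves are flat.

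Take $\vec a=(1,0,0)$, write $\omega=du$ in $M_{end}$, and choose $R$ with $|du-\vec a|_\delta\leq\frac1{10}$ for $r\geq R$. Let $V=\{(x^2)^2+(x^3)^2\geq R^2\}\subset M_{end}$. For every $t\in\R$, the surface $G_t=V\cap\{u=t\}$ is a graph of slope at most $\frac19$ over the exterior of a disc. In particular, the length of $\partial G_t$ is at most a constant $\ell$ independent of $t$. The leaf containing $G_t$ is complete and flat, with quadratic area growth, so it is a Euclidean plane. In this plane $G_t$ is the unbounded side of the closed curve $\partial G_t$. Every point of the leaf is therefore joined to $V$ by a path in the leaf of length at most $\ell$.

Let $\mathcal{Z}$ be the union of these leaves. It is open, being the union of all leaves that meet the interior of $V$. It is also closed. Indeed, if $y_n\in\mathcal{Z}$ converge to $y$, then the paths just described subconverge to a path from $y$ to $V$. Local primitives of $\omega$ are constant along the limit, so it lies in a leaf. Thus $\mathcal{Z}=M$. No leaf is compact, and so $\partial M=\emptyset$. Every point lies within distance $\ell$ of $M_{end}$, and so $M\setminus M_{end}$ is bounded and there are no other ends.
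\end{proof}

By \cite[Theorem 1.1]{HKK}, a complete asymptotically flat initial data set without boundary that satisfies the dominant energy condition and $E=|P|$ has $E=|P|=0$, and is a slice of Minkowski space; see also \cite{HZ}. Together with Proposition \ref{rigid}, this finishes the proof of Corollary \ref{cor}.

\begin{thebibliography}{99}

\bibitem{AHK} A. Alaee, P.-K. Hung, and M. Khuri, \emph{The positive energy theorem for asymptotically hyperboloidal initial data sets with toroidal infinity and related rigidity results}, arXiv:2201.04327.

\bibitem{ABKK} B. Allen, E. Bryden, D. Kazaras, and M. Khuri, \emph{Proof of the spacetime Penrose inequality with suboptimal constant in the asymptotically flat and asymptotically hyperboloidal regimes}, arXiv:2504.10641.

\bibitem{Bartnik} R. Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. \textbf{39} (1986), 661--693.

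\bibitem{BC} R. Bartnik and P. Chru\'sciel, \emph{Boundary value problems for Dirac-type equations}, J. Reine Angew. Math. \textbf{579} (2005), 13--73.

\bibitem{BHKKZ} H. Bray, S. Hirsch, D. Kazaras, M. Khuri, and Y. Zhang, \emph{Spacetime harmonic functions and applications to mass}, arXiv:2102.11421.

\bibitem{BKKS} H. Bray, D. Kazaras, M. Khuri, and D. Stern, \emph{Harmonic functions and the mass of 3-dimensional asymptotically flat Riemannian manifolds}, J. Geom. Anal. \textbf{32} (2022), arXiv:1911.06754.

\bibitem{BrayStern} H. Bray and D. Stern, \emph{Scalar curvature and harmonic one-forms on three-manifolds with boundary}, arXiv:1911.06803.

\bibitem{Browder} F. Browder, \emph{The fixed point theory of multi-valued mappings in topological vector spaces}, Math. Ann. \textbf{177} (1968), 283--301.

\bibitem{Calabi} E. Calabi, \emph{An intrinsic characterization of harmonic one-forms}, Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 101--117.

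\bibitem{CLZ} S. Cecchini, M. Lesourd, and R. Zeidler, \emph{Positive mass theorems for spin initial data sets with arbitrary ends and dominant energy shields}, arXiv:2307.05277.

\bibitem{Connes} A. Connes, \emph{A survey of foliations and operator algebras}, Proc. Sympos. Pure Math. \textbf{38}, Part 1 (1982), 521--628.

\bibitem{EHLS} M. Eichmair, L.-H. Huang, D. Lee, and R. Schoen, \emph{The spacetime positive mass theorem in dimensions less than eight}, J. Eur. Math. Soc. \textbf{18} (2016), 83--121.

\bibitem{Figalli} A. Figalli, \emph{A simple proof of the Morse-Sard theorem in Sobolev spaces}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3675--3681.

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{HKK} S. Hirsch, D. Kazaras, and M. Khuri, \emph{Spacetime harmonic functions and the mass of 3-dimensional asymptotically flat initial data for the Einstein equations}, J. Differential Geom. \textbf{122} (2022), 223--258, arXiv:2002.01534.

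\bibitem{HKKZ} S. Hirsch, D. Kazaras, M. Khuri, and Y. Zhang, \emph{Rigid comparison geometry for Riemannian bands and open incomplete manifolds}, arXiv:2209.12857.

\bibitem{HKLZ} S. Hirsch, M. Khuri, M. Lesourd, and Y. Zhang, \emph{The hyperboloidal and spacetime positive mass theorem in all dimensions}, arXiv:2604.24746.

\bibitem{HMT} S. Hirsch, P. Miao, and T.-Y. Tsang, \emph{Mass of asymptotically flat 3-manifolds with boundary}, arXiv:2009.02959.

\bibitem{HZ} S. Hirsch and Y. Zhang, \emph{The case of equality for the spacetime positive mass theorem}, J. Geom. Anal. \textbf{33} (2023).

\bibitem{LUY} M. Lesourd, R. Unger, and S.-T. Yau, \emph{The positive mass theorem with arbitrary ends}, J. Differential Geom. \textbf{128} (2024).

\bibitem{Lohkamp} J. Lohkamp, \emph{Scalar curvature and hammocks}, Math. Ann. \textbf{313} (1999), 385--407.

\bibitem{OpenAI} OpenAI, \emph{The spacetime Penrose inequality and enclosing area}, preprint, 2026, github.com/openai/math.

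\bibitem{Plante} J. Plante, \emph{Foliations with measure preserving holonomy}, Ann. of Math. \textbf{102} (1975), 327--361.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem. II}, Comm. Math. Phys. \textbf{79} (1981), 231--260.

\bibitem{Stern} D. Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. \textbf{122} (2022), 259--269.

\bibitem{Tsang} T.-Y. Tsang, \emph{On a spacetime positive mass theorem with corners}, arXiv:2109.11070.

\bibitem{Tsang2} T.-Y. Tsang, \emph{Positive mass theorem for initial data sets with arbitrary ends}, arXiv:2604.26978.

\bibitem{Witten} E. Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. \textbf{80} (1981), 381--402.

\end{thebibliography}

\end{document}
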